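# The decay $D_s^*\to D_s\pi^0$ at $\mathcal O(p^4)$: two sum rules without counterterms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the isospin violating decay $D_s^*\to D_s\pi^0$ in three-flavor heavy meson chiral perturbation theory through $\mathcal O(p^4)$, to first order in $m_d-m_u$. The counterterms enter through a single constant, which we eliminate in two ways. One sum rule expresses the amplitude through the isospin breaking ratio of the $K_{\ell3}$ form factors and the isospin conserving $D_s^*D_s\eta$ and $D^*D\eta$ couplings. The other relates it to $D^{*0}\to D^0\pi^0$ and $D^{*+}\to D^+\pi^0$. At $\mathcal O(p^3)$ both contain no unknown constant, and their loop corrections are 2% and 3%. At $\mathcal O(p^4)$ two $P$-wave scattering constants appear. With the $\eta$ couplings estimated from the OZI rule, the first sum rule gives a width of $3.3\pm0.5$ eV (input errors only). The leading order value is 10.6 eV, while lattice QCD and BESIII data imply $3.4\pm0.4$ eV.

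## I. INTRODUCTION

The pionic transitions between ground state charmed mesons are governed by chiral symmetry and heavy quark symmetry, which are combined in heavy meson chiral perturbation theory [1]. Among them $D_s^*\to D_s\pi^0$ is special, because both heavy mesons are isoscalars and the strong amplitude is proportional to $m_d-m_u$.

The width is now known indirectly. BESIII measured $\Gamma[D_s\pi^0]/\Gamma[D_s\gamma]=(6.16\pm0.43\pm0.18)\%$ [2], and lattice QCD gives $\Gamma[D_s\gamma]=54.9\pm5.4$ eV [3]. Their product is $3.4\pm0.4$ eV.

Cho and Wise obtained the leading amplitude from $\pi^0$–$\eta$ mixing [4]. Stewart added one-loop graphs with heavy meson mass splittings and a correction to the mixing angle, leaving two counterterms undetermined [5]. Yang, Wang, Meng and Zhu worked at $\mathcal O(p^3)$ with four undetermined low energy constants (LECs) [6]. They found $3.38\pm0.12$ eV by assuming nonanalytic dominance, and $1.11$–$6.88$ eV by assuming naturalness. A recent meson loop model gives $9.92^{+0.76}_{-0.66}$ eV [7].

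The agreement of the first number with the lattice value does not settle the problem. The leading amplitude quoted in Ref. [6] corresponds to the physical difference $M_{K^0}^2-M_{K^+}^2=3.9\times10^{-3}$ GeV$^2$, which includes electromagnetism. The mixing vertex requires the QCD part, about $6.3\times10^{-3}$ GeV$^2$. This raises the leading width by a factor 2.6. The one-loop correction to the mixing is also absent there.

In this work we complete the amplitude through $\mathcal O(p^4)$ and remove its dependence on the counterterms. The main observation is that the same combination of counterterms controls two other ratios of couplings. Comparing $\pi^0$ with $\eta$ emission is an old idea in charmonium decays [8]. To our knowledge, the two sum rules and the complete $\mathcal O(p^4)$ amplitude given here are new.

Section II contains the Lagrangians. In Sec. III we calculate the amplitude, derive the sum rules and evaluate them. Section IV is a summary.

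## II. EFFECTIVE LAGRANGIANS

We work in QCD without electromagnetism and keep the first order in $m_d-m_u$. The light mesons are described by $U=u^2=e^{i\phi/F}$, where $\phi=\sum_c\phi^ct^c$ and $\langle t^ct^{c'}\rangle=2\delta^{cc'}$. Brackets denote the flavor trace. The Lagrangian is

$$
\mathcal L_\phi=\frac{F^2}{4}\langle\partial_\mu U\partial^\mu U^\dagger+\chi U^\dagger+U\chi\rangle ,\tag{1}
$$

supplemented by the $L_i$ terms of Gasser and Leutwyler [9]. With $\hat m=(m_u+m_d)/2$, we define

$$
\xi=\frac{m_d-m_u}{4(m_s-\hat m)},\qquad z=M_K^2-M_\pi^2 .\tag{2}
$$

Diagonal matrices are written as vectors with components $a=u,d,s$. At lowest order

$$
\chi=M_\pi^2+z(-4\xi,\,4\xi,\,2),\qquad M_{ab}^2=\tfrac12(\chi_a+\chi_b),\qquad M_\eta^2=M_\pi^2+\tfrac43z,\tag{3}
$$

where $M_{ab}$ is the mass of the meson with flavors $a\neq b$. The neutral mass eigenstates are

$$
t^{\pi^0}=\ell=(1+\xi,\,-1+\xi,\,-2\xi),\qquad \sqrt3\,t^\eta=n=(1-3\xi,\,1+3\xi,\,-2).\tag{4}
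$$

We collect the anticharmed mesons in a static field $h$ with a flavor index, a heavy quark spin index and a light spin index. The Pauli matrices $\vec\sigma$ act on the light spin. The spin singlet is the pseudoscalar $P$. The triplet, with projector $\Pi$, is the vector meson $P^*$. With $u_\mu=\frac i2(u^\dagger\partial_\mu u-u\partial_\mu u^\dagger)$ and the chiral covariant derivative $\mathcal D_\mu$,

$$
\mathcal L^{(1)}=h^\dagger\left(i\mathcal D_0-\Delta\,\Pi+g\,\vec\sigma\cdot\vec u\right)h .\tag{5}
$$

We count the hyperfine splitting $\Delta$, and hence $1/m_c$, as $\mathcal O(p)$. Recoil terms then start at $\mathcal O(p^3)$.

Operators in which $\mathcal D_0$ acts on $h$, directly or after integration by parts, are removed by a field redefinition. Rotational invariance and parity then leave

$$
\mathcal L^{(2)}=h^\dagger\Big[-\frac{\delta}{4z}\chi_++(g'-g)\,\Pi\vec\sigma\Pi\cdot\vec u+a_0\langle\vec u^{\,2}\rangle+a_1\vec u^{\,2}+ia_2\epsilon^{ijk}u^iu^j\sigma^k+\dots\Big]h .\tag{6}
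$$

Here $\chi_+=u^\dagger\chi u^\dagger+u\chi u$, and the dots stand for $\langle\chi_+\rangle$, $u_0^2$ and $\langle u_0^2\rangle$. The constants $g$ and $g'$ are the $P^*P$ and $P^*P^*$ couplings, including their $1/m_c$ corrections. The $a_i$ describe $P$-wave scattering of light mesons off heavy mesons. The first term, with $\delta=m_{D_s}-m_D$, splits heavy mesons of flavors $b$ and $a$ by

$$
w_{ba}=\delta\,\frac{\chi_b-\chi_a}{2z}.\tag{7}
$$

The Lagrangians $\mathcal L^{(3)}$ and $\mathcal L^{(4)}$ enter only at tree level, and we will need only their flavor structure.

## III. ISOSPIN VIOLATING DECAY

### A. Power counting and Feynman diagrams

We write the amplitude for $P_a^*\to P_a\varphi$, with $\varphi=\pi^0$ or $\eta$, as $\frac12G_a^\varphi\,\vec\varepsilon\cdot\vec q$. At lowest order $G_a^\varphi=g\lambda_a/F$ with $\lambda=t^\varphi$. For the $\eta$, the coupling is the residue at $q^2=M_\eta^2$ with both heavy mesons on shell, taken in the isospin limit. The width is

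$$
\Gamma[P_a^*\to P_a\pi^0]=\frac{|\vec q\,|^3}{24\pi}\frac{m_P}{m_{P^*}}\,|G_a^{\pi^0}|^2 .\tag{8}
$$

With $G_\pi=\frac12(G_u^{\pi^0}-G_d^{\pi^0})$, we study the three ratios

$$
r_s=\frac{G_s^{\pi^0}}{G_\pi},\qquad r_0=\frac{G_u^{\pi^0}+G_d^{\pi^0}}{2G_\pi},\qquad r_\eta=\frac{G_s^\eta}{G_u^\eta}.\tag{9}
$$

Their lowest order values are $-2\xi$, $\xi$ and $-2$.

A graph with $N_L$ loops has order $1+2N_L+\sum(d_i-1)+\sum(d_j-2)$. Here $d_i$ and $d_j$ are the orders of its heavy meson vertices and purely mesonic vertices. Through $\mathcal O(p^4)$ we therefore need tree graphs, and one-loop graphs with at most one vertex from $\mathcal L^{(2)}$. They fall into five classes:

- (a) tree graphs;
- (b) corrections to the light meson leg, together with the tadpole from $\vec u$;
- (c) wave function renormalization of $P$ and $P^*$;
- (d) vertex corrections with three axial couplings;
- (e) loops joining one axial coupling to a two-meson vertex, from which $\varphi$ is emitted.

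In class (e) the axial coupling is odd in the loop momentum $\vec k$, while the static propagator does not depend on $\vec k$. The two-meson vertex must therefore supply a factor $\vec k$. Only $a_0$, $a_1$ and $a_2$ do so. The vertices from $\mathcal D_0$, $\chi_+$ and $u_0^2$ give zero.

### B. Analytical results

**Tree graphs.** The amplitude contains a factor $\vec q$, so two powers of $\chi$ would make it $\mathcal O(p^5)$. The energy is $q_0=\Delta$ for every flavor, up to terms that enter at $\mathcal O(p^5)$. A factor $q^2$ can be eliminated with $M_\varphi^2\lambda=\chi\lambda-\frac13\langle\chi\lambda\rangle$.

Every local term is thus an SU(3) covariant expression, linear in the traceless matrix $\lambda$ and at most linear in $\chi$. In units of $g/F$, its general form is

$$
\beta_0\lambda_a+\beta_1\chi_a\lambda_a+\beta_2\langle\chi\lambda\rangle ,\tag{10}
$$

where $\beta_0$ includes a multiple of $\langle\chi\rangle$. The $\beta_i$ may depend on $\Delta$ and $m_c$, but they are the same for all $a$ and $\varphi$. Polynomial parts of loop graphs also have the form (10), and we absorb them in the $\beta_i$.

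**The light meson leg.** Let $I(M^2)=\frac{M^2}{16\pi^2}\ln\frac{M^2}{\mu^2}$ and $T\phi=\sum_cI(M_c^2)[t^c,[t^c,\phi]]$. Contracting two fields in

$$
u_\mu=-\frac{\partial_\mu\phi}{2F}+\frac{[\phi,[\phi,\partial_\mu\phi]]}{48F^3}+\dots
$$

replaces $\phi$ by $\hat\phi=(1-T/24F^2)\phi$. The same contraction in Eq. (1) turns the kinetic term into

$$
\tfrac14\langle\partial_\mu\phi\,(1-T/12F^2)\,\partial^\mu\phi\rangle=\tfrac14\langle\partial_\mu\hat\phi\,\partial^\mu\hat\phi\rangle .
$$

Hence $\hat\phi$ is canonically normalized, a cancellation also noted in Ref. [5]. The remaining rescaling by $L_4$ and $L_5$ has the form (10).

What is left is an orthogonal rotation that diagonalizes the mass matrix of $\hat\phi$. It replaces $\lambda$ by $\bar\lambda$, given by Eq. (4) with $\xi\to\bar\xi$. We calculate $\bar\xi$ in Appendix B. It is exactly the angle that appears in $K_{\ell3}$ decays at one loop [10,11]:

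$$
3\bar\xi=\Delta_{SU(2)}\equiv\frac{f_+^{K^+\pi^0}(0)}{f_+^{K^0\pi^-}(0)}-1 .\tag{11}
$$

**Heavy meson loops.** A light meson line spanning one heavy propagator gives $\delta^{jk}J(\omega)/4F^2$. A line spanning two gives $\delta^{jk}K(\omega_1,\omega_2)/4F^2$. Here $\omega$ is the energy of the intermediate heavy state relative to the adjacent external one. The integrals are given in Appendix A, and their argument $M^2$ is implicit.

In class (c), the sum over $\sigma^j\sigma^j$ has weight 3 for $P\to P^*$, weight 1 for $P^*\to P$ and weight 2 for $P^*\to P^*$. Averaging the two external legs gives $-W/4F^2$, where

$$
W=\tfrac12\left[3g^2K(w+\Delta,w+\Delta)+g^2K(w-\Delta,w-\Delta)+2g'^2K(w,w)\right].\tag{12}
$$

In class (d), the second intermediate state must be $P^*$. If the first is $P$, the spin factor is $+1$. If it is $P^*$, the factor is $-2$, because $\sigma^j\sigma^i\sigma^j=-\sigma^i$. This gives $V/4F^2$, where

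$$
V=g^2K(w-\Delta,w+\Delta)-2g'^2K(w,w+\Delta).\tag{13}
$$

Equations (12) and (13) have the same structure as the corresponding graphs in Ref. [5]. Their flavor sums are $A[W]$ and $B[V]$, where for any function $f(M^2,w)$

$$
\begin{aligned}
A_a[f]&=\sum_{c,b}t^c_{ab}t^c_{ba}\,\lambda_a\,f(M_c^2,w_{ba})=2\lambda_a\sum_{b\ne a}f(M_{ab}^2,w_{ba})+\lambda_aN_a,\\
B_a[f]&=\sum_{c,b}t^c_{ab}\,\lambda_b\,t^c_{ba}\,f(M_c^2,w_{ba})=2\sum_{b\ne a}\lambda_bf(M_{ab}^2,w_{ba})+\lambda_aN_a .
\end{aligned}\tag{14}
$$

We use $f_\varphi=f(M_\varphi^2,0)$ and $N_a=\ell_a^2f_\pi+\frac13n_a^2f_\eta$.

In class (e) we may set $w=0$ and $g'=g$. The two-meson vertex with one internal line is

$$
C_c^j=2a_0\langle t^cu^j\rangle+a_1\{t^c,u^j\}+ia_2\epsilon^{jlk}\sigma^k[t^c,u^l].\tag{15}
$$

The two orderings give $\frac{g}{4F^2}\sum_c\left(C_c^j\,J\,\sigma^jt^c+\sigma^jt^c\,J\,C_c^j\right)$.

In the first ordering, the intermediate state is $P$ ($\omega=-\Delta$) for $a_0$ and $a_1$, and $P^*$ ($\omega=0$) for $a_2$. In the second it is always $P^*$ ($\omega=\Delta$). Since $i\epsilon^{jlk}\sigma^k\sigma^j=-i\epsilon^{jlk}\sigma^j\sigma^k=-2\sigma^l$, the sum in units of $g/F$ is

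$$
\frac1{4F^2}\left\{4a_0J_+(M_\varphi^2)\lambda+a_1(A+B)[J_+]+2a_2(A-B)[J_0]\right\},\tag{16}
$$

with $J_+=J(-\Delta)+J(\Delta)$ and $J_0=J(0)+J(\Delta)$.

As a check, take two flavors, $\Delta=0$, $a_0=0$, $a_1=-4c_3$ and $a_2=2c_4$. Then Eq. (16) gives $(2c_4-c_3)M_\pi^3/6\pi F^2$, the known contribution to the nucleon axial coupling [12].

**The amplitude.** Adding the five classes, we obtain through $\mathcal O(p^4)$

$$
\frac FgG_a^\varphi=\bar\lambda_a+\beta_0\lambda_a+\beta_1\chi_a\lambda_a+\beta_2\langle\chi\lambda\rangle+\frac{A_a[X]+B_a[Y]+4a_0J_+(M_\varphi^2)\lambda_a}{4F^2},\tag{17}
$$

where

$$
X=-W+a_1J_++2a_2J_0,\qquad Y=V+a_1J_+-2a_2J_0 .\tag{18}
$$

The $\beta_0$ and $a_0$ terms multiply all flavors by a common factor, so they cancel in the ratios (9).

Table I lists the other terms. It follows by inserting Eqs. (3), (4) and (7) into Eq. (14) and expanding to first order in $\xi$ and $w$. A prime on a loop function denotes $\partial/\partial M^2$, and a dot denotes $\partial/\partial w$.

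**TABLE I.** Terms of Eq. (17). A common term $\beta_1M_\pi^2$ is omitted from the counterterm column.

| Row | Coupling | $\bar\lambda$ | Counterterm$/z$ | $A[f]$ | $B[f]$ |
|---|---|---|---|---|---|
| 1 | $G_\pi$ | $1$ | $0$ | $3f_\pi+2f_K+\frac13f_\eta+2\delta\dot f_K$ | $-f_\pi+\frac13f_\eta$ |
| 2 | $-G_s^{\pi^0}/2\xi$ | $\bar\xi/\xi$ | $2\beta_1+6\beta_2$ | $4f_K+\frac43f_\eta-4\delta\dot f_K$ | $-2f_K+4zf_K'+\frac43f_\eta+\delta(6\dot f_K-4z\dot f_K')$ |
| 3 | $(G_u^{\pi^0}+G_d^{\pi^0})/2\xi$ | $\bar\xi/\xi$ | $-4\beta_1-12\beta_2$ | $5f_\pi+2f_K-4zf_K'-\frac53f_\eta+\delta(8\dot f_\pi+6\dot f_K-4z\dot f_K')$ | $5f_\pi-4f_K-\frac53f_\eta-\delta(8\dot f_\pi+4\dot f_K)$ |
| 4 | $\sqrt3\,G_u^\eta$ | $1$ | $-4\beta_2$ | as row 1 | $3f_\pi-4f_K+\frac13f_\eta-4\delta\dot f_K$ |
| 5 | $-\sqrt3\,G_s^\eta/2$ | $1$ | $2\beta_1+2\beta_2$ | as row 2 | $-2f_K+\frac43f_\eta+2\delta\dot f_K$ |

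Dividing row 2 by row 1 gives the $D_s^*\to D_s\pi^0$ amplitude,

$$
r_s=-\frac23\Delta_{SU(2)}-2\xi\left(\kappa z+\frac{L}{4F^2}\right),\qquad\kappa=2\beta_1+6\beta_2,\tag{19}
$$

$$
L=2X_K+X_\eta-3X_\pi+Y_\pi-2Y_K+Y_\eta+4zY_K'+\delta\left(6\dot W_K+6\dot V_K-4z\dot V_K'\right).\tag{20}
$$

The $\mu$-dependent parts of $X$ and $Y$ are linear functions of $M^2$, and those of $\dot V$ and $\dot W$ are constants. For a linear function with unit slope, the $X$ terms and the $Y$ terms in Eq. (20) each give $10z/3$. Since also $\delta\propto z$, the scale dependence of $L$ is absorbed by $\kappa$.

### C. Sum rules

Table I shows that $r_s$, $r_0$ and $r_\eta$ all depend on the counterterms only through $\kappa$. Eliminating $\kappa$ gives two relations. Their loop terms are expressed through

$$
\rho[f]=f_\pi-f_K+zf_K' .\tag{21}
$$

This is the remainder of the linear Taylor expansion of $f$ about $M_K^2$, so it vanishes on every linear function of $M^2$.

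**First sum rule.** The corrections to $r_s/r_\eta$ are given by the combination (row 2) $-$ (row 1) $-$ (row 5) $+$ (row 4). In this combination the counterterms and the whole $A$ column cancel. The $B$ column gives $4\rho[f]-4\delta z\dot f_K'$. Therefore

$$
\boxed{\;r_s=\tfrac13\,\Delta_{SU(2)}\,r_\eta\,(1+\Lambda_1),\qquad \Lambda_1=\frac{\rho[Y]-\delta z\dot V_K'}{F^2}\;}\tag{22}
$$

All the isospin violation in the decay is thus carried by the $K_{\ell3}$ ratio.

**Second sum rule.** The corrections to $(r_0-r_s)/\xi$ are given by (row 3) $+\,2$(row 2) $-\,3$(row 1). The counterterms cancel again. The $A$ column gives $-4\rho[f]+\delta(8\rho[\dot f]-12z\dot f_K')$, and the $B$ column gives $8\rho[f]-8\delta\rho[\dot f]$. Therefore

$$
\boxed{\;\frac{G_u^{\pi^0}+G_d^{\pi^0}-2G_s^{\pi^0}}{G_u^{\pi^0}-G_d^{\pi^0}}=r_0-r_s=\Delta_{SU(2)}+\xi\Lambda_2\;}\tag{23}
$$

with

$$
F^2\Lambda_2=\rho[2Y-X]-2\delta\rho[\dot V+\dot W]+3\delta z\dot W_K' .\tag{24}
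$$

The left-hand side contains only the amplitudes of physical decays. The cancellation has a simple origin. Contracting Eq. (10), for $\lambda=\ell$, with $n$ gives zero, because $\langle n\rangle=\langle n\ell\rangle=\langle n\chi\ell\rangle=0$.

Both $\Lambda_1$ and $\Lambda_2$ are finite and independent of $\mu$, and the $\eta$ loops have dropped out. At $\mathcal O(p^3)$ one sets $a_i=\delta=0$ and $g'=g$, so that no unknown constant remains. If also $\Delta=0$, then

$$
\Lambda_2=-\Lambda_1=\frac{g^2}{(4\pi F)^2}\left(M_K^2-M_\pi^2-M_\pi^2\ln\frac{M_K^2}{M_\pi^2}\right).\tag{25}
$$

The omitted terms are $\mathcal O(p^5)$ in the amplitude, for example relative corrections of order $m_s^2$.

One term needs care at physical masses. The function $W$ contains $g^2\omega\sqrt{M^2-\omega^2}/8\pi$ with $\omega=w-\Delta$, so $\dot W_\pi$ is singular at $\Delta=M_\pi$. This derivative occurs only in $\Lambda_2$. There we keep the singular part in the unexpanded form of Eq. (14):

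$$
-2\xi\delta\dot W_\pi\to-\tfrac14\left[W(M_\pi^2,w_{du})-W(M_\pi^2,-w_{du})\right].\tag{26}
$$

Imaginary parts from the open $D\pi$ channels do not affect $|G|$ at this order, so we take real parts.

### D. Numerical results

We use $\Delta_{SU(2)}=2.52(11)\%$ [13]. The quark mass ratios behind this value, $Q=22.5$ and $m_s/\hat m=27.23$, give $\xi=0.697\%$.

The width $\Gamma[D^{*+}\to D^0\pi^+]=56.5(1.3)$ keV [14] gives $G_\pi=6.14(7)$ GeV$^{-1}$. With $m_{D_s^*}-m_{D_s}=144.20$ MeV [15], Eq. (8) becomes

$$
\Gamma[D_s^*\to D_s\pi^0]=54.7\ \text{keV}\times r_s^2 .\tag{27}
$$

The leading order value $r_s=-2\xi$ gives 10.6 eV.

In the loops we take $F=92.2$ MeV, $g^2=g'^2=0.32$, $M_K=495$ MeV, $\delta=100$ MeV and $M_\pi=\Delta=138$ MeV. With the $a_i$ in GeV$^{-1}$, the closed forms of Appendix A give

$$
\begin{aligned}
\Lambda_1&=-0.016+(0.023+0.17a_1-0.28a_2),\\
\xi\Lambda_2&=\left[0.08+(0.43+0.12a_1-0.58a_2)\right]\%.
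\end{aligned}\tag{28}
$$

The parentheses contain the $\mathcal O(p^4)$ terms. The number 0.43 includes 0.13 from the singular part of Eq. (26), evaluated with the physical $D^{*0}$, $D^+$ and $\pi^+$ masses.

The $\mathcal O(p^3)$ loops correct the two sum rules by only 2% and 3%. The contact terms may matter more. Values $|a_i|=1$ GeV$^{-1}$ would change Eq. (22) by 17% and 28%, and larger values are possible. These constants belong to other processes, such as $D\pi$ scattering and the $D^*$ magnetic form factors [16]. We do not determine them here.

*Application A: the width.* We know of no direct determination of $r_\eta$, so we estimate it with the OZI rule. This is an assumption beyond the chiral expansion.

In the quark flavor basis, the mixing parameters are $\phi_P=39.3(1.0)^\circ$, $F_q/F_\pi=1.07(2)$ and $F_s/F_\pi=1.34(6)$ [17]. Let each heavy meson couple only to the component with its own light flavor, with axial coupling $g_q$ or $g_s$. Then

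$$
r_\eta=-\sqrt2\tan\phi_P\,\frac{F_q}{F_s}\frac{g_s}{g_q}=-0.92(6)\,\frac{g_s}{g_q}.\tag{29}
$$

Equations (22), (27) and (28) now give

$$
\Gamma[D_s^*\to D_s\pi^0]=(3.3\pm0.5)\ \text{eV}\times\left[\frac{g_s}{g_q}\,(1+0.17a_1-0.28a_2)\right]^2 .\tag{30}
$$

The error is that of the inputs only, and no $D_s^*$ decay rate has been used. The value $3.4\pm0.4$ eV corresponds to a bracket of $1.0\pm0.1$. In this estimate, the factor of three below leading order comes from the SU(3) breaking in the $\eta$ couplings.

Since $r_\eta$ is far from $-2$, one may ask whether the product form (22) survives large tree level corrections. This can be tested in the mixing model of Ref. [17]. In terms of the flavor phases $\theta_a$, it reads

$$
\mathcal L=\frac14\sum_aF_a^2\left[(\partial\theta_a)^2-\chi_a\theta_a^2\right]-\frac\tau2\Big(\sum_a\theta_a\Big)^2,\qquad G_a=g_a\theta_a .
$$

The field equations state that $F_a^2(M_\varphi^2-\chi_a)\theta_a$ is independent of $a$. Applying this to the $\pi^0$ and to the $\eta$ gives

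$$
\frac{r_s}{r_\eta}=2\xi\,\frac{2M_K^2-M_\pi^2-M_\eta^2}{M_\eta^2-M_\pi^2}=0.85\% ,\tag{31}
$$

for any $g_s/g_q$, and with $F_s/F_q$ and $\tau$ entering only through $M_\eta$. The sum rule has $\Delta_{SU(2)}/3=0.84\%$. Within this model, which includes the $\eta'$ to all orders, the product form therefore remains accurate.

*Application B: isospin violation in $D^*\to D\pi^0$.* The second sum rule needs no OZI assumption. The width $3.4\pm0.4$ eV gives $r_s=-0.79(5)\%$, where we take the sign of the leading order. Equation (23) then predicts

$$
r_0=(2.2\pm0.1+0.12a_1-0.58a_2)\% ,\tag{32}
$$

compared with 0.7% at leading order. After phase space is removed, $\Gamma[D^{*0}\to D^0\pi^0]$ exceeds $\Gamma[D^{*+}\to D^+\pi^0]$ by $4r_0$, which is about 9% for $a_i=0$. This matters because isospin symmetry is commonly assumed in extracting the $D^*$ branching fractions [5] and in estimating the $D^{*0}$ width.

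## IV. SUMMARY

We have calculated $D_s^*\to D_s\pi^0$ through $\mathcal O(p^4)$. The result includes the one-loop $\pi^0$–$\eta$ mixing, the heavy meson mass splittings and the $P$-wave contact interactions. The amplitude is given by Eqs. (19) and (20).

The counterterms that limited earlier calculations cancel in the sum rules (22) and (23). At $\mathcal O(p^3)$, either relation determines the amplitude from other hadronic matrix elements with no free constant. At $\mathcal O(p^4)$ the corrections are finite and depend on two scattering constants.

The numerical width (30) is an estimate, and it is less certain than the value from lattice QCD and BESIII. It relies on the OZI rule for $r_\eta$ and depends on $g_s/g_q$, $a_1$ and $a_2$. Electromagnetic corrections have not been calculated. A lattice determination of $r_\eta$, which needs only isospin symmetric QCD, would remove the dependence on the OZI rule and on $g_s/g_q$.

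## Appendix A: Definitions and expressions of the loop integrals

With $E=\sqrt{\vec k^2+M^2}$, we define

$$
J(\omega)=\int\frac{d^3k}{(2\pi)^32E}\,\frac{\vec k^2/3}{E+\omega-i0},\qquad K(\omega_1,\omega_2)=-\frac{J(\omega_1)-J(\omega_2)}{\omega_1-\omega_2}.\tag{A1}
$$

In dimensional regularization, for $|\omega|\le M$,

$$
24\pi^2J(\omega)=2(M^2-\omega^2)^{3/2}\arccos\frac\omega M-\omega\left(\tfrac32M^2-\omega^2\right)\ln\frac{M^2}{\mu^2}.\tag{A2}
$$

Other values of $\omega$ follow by analytic continuation. We have dropped multiples of $\omega M^2$ and $\omega^3$, which only shift the $\beta_i$.

It follows that $J_+=(M^2-\Delta^2)^{3/2}/12\pi$. For $\Delta=w=0$ and $g'=g$, one has $V=-g^2I$ and $W=3g^2I$ up to polynomials.

For the masses of Sec. III D and $\mu=M_K$, Eq. (A2) gives the following values, in powers of GeV.

| | $\omega=-\Delta$ | $\omega=0$ | $\omega=\Delta$ |
|---|---|---|---|
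| $24\pi^2\rho[J]$ | $0.2113$ | $0.1544$ | $0.1262$ |
| $24\pi^2\rho[\partial_\omega J]$ | $-0.777$ | $-0.266$ | $-0.158$ |
| $24\pi^2z\,\partial_\omega J_K'$ | $-0.426$ | $-0.791$ | $-1.044$ |

For $\Lambda_2$ we also need $\dot W$. In units of $g^2/24\pi^2$ times GeV, $\dot W_K=10.75$ and $z\dot W_K'=6.16$, and the regular part of $\dot W_\pi$ is $1.21$.

## Appendix B: The mixing angle

The quartic part of Eq. (1) is $\langle[\phi,\partial_\mu\phi][\phi,\partial^\mu\phi]+\chi\phi^4\rangle/48F^2$. Regard $A[f]$ and $B[f]$, at $w=0$, as linear maps on diagonal matrices, and let $T[f]=2(A[f]-B[f])$. Contracting two fields gives

$$
48F^2\,\delta\mathcal L=-\langle\partial_\mu\phi\,T[I]\,\partial^\mu\phi\rangle-\langle\phi\,T[M^2I]\,\phi\rangle+\left\langle\chi\left(3\phi\,A[I]\phi+2\phi\,B[I]\phi+B[I](\phi^2)\right)\right\rangle .\tag{B1}
$$

Insert $\phi=\pi^0\ell+\eta\,n/\sqrt3$, and let $\Theta(p^2)$ be the coefficient of $\pi^0\eta$. Table I gives $\langle n\,T[f]\,\ell\rangle=-48\xi\rho[f]$. Because $\langle n\ell\rangle=\langle n\chi\ell\rangle=0$, only $L_7$ and $L_8$ contribute at tree level. We find

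$$
\begin{aligned}
24\sqrt3F^2\,\Theta={}&48\xi\left(p^2\rho[I]+\rho[M^2I]\right)+6\sum_a\chi_an_a\ell_aN_a\\
&+4\sum_c\ell_cn_c\,(M_{ab}^2-\chi_c)\,I(M_{ab}^2)-3072\,\xi z^2(3L_7+L_8^r).
\end{aligned}\tag{B2}
$$

In the last sum, $a$ and $b$ are the two flavors different from $c$. The second term equals $48\xi z(I_\eta-I_\pi)$. The third equals $32\xi z(I_K-I_\pi)+16\xi z^2I_K'$. Also, $\rho[M^2I]=M_\pi^2\rho[I]+z^2I_K'$.

The symmetric rescaling $\phi\to\hat\phi$ replaces $p^2$ in $\Theta$ by $(M_\pi^2+M_\eta^2)/2$. The additional rotation angle is then $\sqrt3(\bar\xi-\xi)=\Theta/(M_\eta^2-M_\pi^2)$, so that

$$
\frac{\bar\xi}{\xi}=1+\frac1{F^2}\left[\frac{M_\pi^2}{z}\rho[I]+zI_K'+\frac12(I_\eta-I_\pi)-32z(3L_7+L_8^r)\right].\tag{B3}
$$

This shows that $\sqrt3\bar\xi$ equals $\varepsilon^{(2)}+\varepsilon_S^{(4)}$, as given in Eqs. (2.9) and (5.4) of Ref. [11]. Without electromagnetism, Eqs. (5.3) and (5.11) of that paper give

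$$
\frac{f_+^{K^+\pi^0}}{f_+^{K^0\pi^-}}=1+\sqrt3\left(\varepsilon^{(2)}+\varepsilon_S^{(4)}\right)
$$

at one loop. This establishes Eq. (11).

## References

[1] M. B. Wise, Phys. Rev. D **45**, R2188 (1992); G. Burdman and J. F. Donoghue, Phys. Lett. B **280**, 287 (1992); T.-M. Yan *et al.*, Phys. Rev. D **46**, 1148 (1992).

[2] M. Ablikim *et al.* (BESIII), Phys. Rev. D **107**, 032011 (2023).

[3] Y. Meng *et al.*, arXiv:2401.13475.

[4] P. Cho and M. B. Wise, Phys. Rev. D **49**, 6228 (1994).

[5] I. W. Stewart, Nucl. Phys. B **529**, 62 (1998), arXiv:hep-ph/9803227.

[6] B. Yang, B. Wang, L. Meng and S.-L. Zhu, arXiv:1912.09616.

[7] J. Wang and Q. Zhao, arXiv:2503.13138.

[8] B. L. Ioffe and M. A. Shifman, Phys. Lett. B **95**, 99 (1980).

[9] J. Gasser and H. Leutwyler, Nucl. Phys. B **250**, 465 (1985).

[10] J. Gasser and H. Leutwyler, Nucl. Phys. B **250**, 517 (1985).

[11] V. Cirigliano, M. Knecht, H. Neufeld, H. Rupertsberger and P. Talavera, Eur. Phys. J. C **23**, 121 (2002), arXiv:hep-ph/0110153.

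[12] J. Kambor and M. Mojžiš, JHEP **04**, 031 (1999); V. Bernard and U.-G. Meißner, Phys. Lett. B **639**, 278 (2006).

[13] V. Cirigliano, A. Crivellin, M. Hoferichter and M. Moulson, arXiv:2208.11707.

[14] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[15] BESIII Collaboration, arXiv:2510.20330.

[16] S. Mutke, L. A. Heuser, I. Dax, B. Kubis and S. Leupold, arXiv:2603.11154.

[17] T. Feldmann, P. Kroll and B. Stech, Phys. Rev. D **58**, 114006 (1998).
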